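\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[top=2.5cm,bottom=2.5cm,left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\RS}{\mathrm{RS}}

\begin{document}
\title{Convexity and the replica-symmetric formula\\ in spiked tensor estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the replica-symmetric formula for the rank-one spiked tensor model. It covers every order, even or odd, every noise level and every prior with a finite second moment. The proof rests on one inequality, which says that the free energy of a Gaussian channel is a convex function of the random signal. Apart from this, it uses the chain rule for relative entropy and the orthogonality of martingale increments. It needs no Gaussian integration by parts, no concentration of measure and no differential equation.
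\end{abstract}

\vspace{0.5cm}

The spiked tensor model of Richard and Montanari \cite{RM} is a basic example of high-dimensional Bayesian inference. Lesieur, Miolane, Lelarge, Krzakala and Zdeborov\'a \cite{LMLKZ} proved that its free energy converges to the maximum of an explicit function of one variable, and located its information-theoretic threshold from this formula. The subject of this note is a more elementary proof of their theorem.

\section{The rank-one spiked tensor model}

Fix an integer $p\ge2$, a noise variance $\Delta>0$ and a probability distribution $P_X$ on $\R$ with finite second moment $\Sigma_X$. The signal $X=(x_1,\dots,x_N)$ has i.i.d.\ coordinates of law $P_X$. For a finite set of indices $I$, write $x_I=\prod_{i\in I}x_i$. The data are
\begin{equation}\label{model}
Y_I=\beta_N\,x_I+W_I,\qquad I\subset\{1,\dots,N\},\quad |I|=p,
\qquad\text{where}\quad \beta_N^2=\frac{(p-1)!}{\Delta N^{p-1}}
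\end{equation}
and the $W_I$ are i.i.d.\ $\cN(0,1)$, independent of $X$. This is the model of \cite{LMLKZ}, with the observations divided by $\sqrt\Delta$. The normalizing constant of the posterior and the free energy are
\[
\mathcal Z_N=\int dP_X^{\otimes N}(x')\,\exp\Big(\sum_I\big(\beta_NY_Ix'_I-\tfrac12\beta_N^2(x'_I)^2\big)\Big),
\qquad F_N=\frac1N\,\E\log\mathcal Z_N .
\]
The limit of $F_N$ is expressed through a scalar channel. For independent $x\sim P_X$ and $Z\sim\cN(0,1)$, and for $r,m\ge0$, let
\[
\psi(r)=\E\log\int dP_X(x')\,e^{\sqrt r Zx'+rxx'-r(x')^2/2},
\qquad
\phi_{\RS}(m)=\psi\Big(\frac{m^{p-1}}{\Delta}\Big)-\frac{p-1}{2p\Delta}\,m^p .
\]

\section{Related work and summary of results}

For matrices ($p=2$), the formula $\lim F_N=\sup\phi_{\RS}$ was established in \cite{KXZ,BDMKLZ,LM}. Tensors with a Rademacher prior had been studied in \cite{KM}. The general statement is Theorem~1 of \cite{LMLKZ}. There the lower bound comes from Guerra's interpolation \cite{Guerra}, with a perturbation that makes the overlap non-negative, as is needed for odd $p$. The upper bound comes from the Aizenman--Sims--Starr scheme \cite{ASS}. The overlap concentration, the cavity computation and the passage to general priors are referred to \cite{LM}.

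Several other proofs have appeared since. The adaptive interpolation of Barbier and Macris \cite{BM1,BM2} handles all orders. It chooses the interpolation path by a differential equation and shows that the overlap concentrates along that path, which requires concentration of the free energy. The Hamilton--Jacobi method \cite{Mourrat,CMX,DM} combines similar concentration estimates with a uniqueness theorem for a partial differential equation. The short proof of El Alaoui and Krzakala \cite{EK} uses two interpolations, Laplace's method and concentration of measure. It is written for bounded priors, and among tensors it covers those of even order.

\medskip
{\bf Summary of results:}
We prove Theorem~1 of \cite{LMLKZ} in full, without relying on any of these works. The argument has three parts.
\begin{enumerate}[label=(\Alph*),noitemsep]
\item A convexity inequality for Gaussian channels. Applied twice, it gives the whole cavity computation. It also gives the truncation of the prior and the effect of a change of signal strength. See section~\ref{sec:convex}.
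\item A lower bound that starts from a constant signal and replaces its coordinates by random ones, one at a time. No overlap appears, so the parity of $p$ plays no role. See section~\ref{sec:lower}.
\item An upper bound by the Aizenman--Sims--Starr scheme, in which the error terms are controlled by martingale increments. See section~\ref{sec:upper}.
\end{enumerate}

Several ideas are borrowed. The outline of (C) is that of \cite{LM,LMLKZ}, the closest earlier work. Revealing a few coordinates to weaken correlations goes back to Montanari \cite{Montanari} (see also \cite{RT,CKPZ}), and Lemma~\ref{lem:factor} is an $L^2$ form of this pinning argument. Reeves and Pfister \cite{RP} control errors by averaging increments of information in linear estimation. The ingredients of (A), Gibbs' inequality and the convexity of a log-Laplace transform, are classical. Similar reasoning compares entropies under the convex order \cite{BNZ} and appears in the study of Gaussian mixture likelihoods \cite{GGMT}, and \eqref{lip} is a continuity estimate of the kind proved in \cite{PW}. Coordinatewise replacement is Lindeberg's device. What we believe to be new is the use of (A) as a cavity computation, and the lower bound (B).

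\section{Gaussian channels \& convexity}\label{sec:convex}

We write $|\cdot|$ for the Euclidean norm and $\|V\|=(\E|V|^2)^{1/2}$. Let $V$ be a random vector in $\R^d$ with $\|V\|<\infty$, and let $\cG$ be a $\sigma$-field of side information. Throughout this section, $W$ is a standard Gaussian vector independent of everything else. Define
\[
g(y)=\log\int e^{v\cdot y-|v|^2/2}\,P(V\in dv\,|\,\cG),
\qquad
D(V|\cG)=\E\,g(V+W).
\]
We omit $\cG$ when it is trivial. Thus $NF_N=D\big((\beta_Nx_I)_I\big)$ and $\psi(r)=D(\sqrt r\,x)$. The bounds $y\cdot\E[V|\cG]-\frac12\E[|V|^2|\cG]\le g(y)\le\frac12|y|^2$ make all the expectations below finite.

Given $\cG$, the function $e^g$ is the density of $V+W$ with respect to the law of $W$. Hence $D(V|\cG)$ is an averaged relative entropy. It is non-negative and satisfies the chain rule
\begin{equation}\label{chain}
D\big((V_1,V_2)\,|\,\cG\big)=D(V_1|\cG)+D(V_2\,|\,\cG,V_1+W_1),
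\end{equation}
where $W_1$ is the noise added to $V_1$. As a log-Laplace transform, $g$ is smooth and convex. By Bayes' formula,
\[
\nabla g(V+W)=\E[V\,|\,\cG,V+W]=:\widehat V .
\]

\begin{lemma}[Convexity]\label{lem:convex}
For any two square-integrable vectors $V,V'\in\R^d$ on the same probability space,
\[
D(V'|\cG)\ \ge\ D(V|\cG)+\E\big[\widehat V\cdot(V'-V)\big].
\]
\end{lemma}

\begin{proof}
Let $h$ be defined like $g$, with $V'$ in place of $V$. Then $\E\,e^{(g-h)(V'+W)}=\E\,e^{g(W)}=1$, so Jensen's inequality gives $\E\,g(V'+W)\le\E\,h(V'+W)=D(V'|\cG)$. Since $g$ is convex, $g(V'+W)\ge g(V+W)+\widehat V\cdot(V'-V)$. Take expectations.
\end{proof}

We have $\|\widehat V\|\le\|V\|$, and the roles of $V$ and $V'$ can be exchanged. Therefore
\begin{equation}\label{lip}
\big|D(V|\cG)-D(V'|\cG)\big|\le\max(\|V\|,\|V'\|)\,\|V-V'\|,
\qquad\text{and in particular}\quad D(V|\cG)\le\|V\|^2 .
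\end{equation}

The lemma also contains the I-MMSE relation of \cite{GSV}. Let $\rho(r)=\|\E[x\,|\,\sqrt r\,x+Z]\|^2\in[0,\Sigma_X]$. This function is non-decreasing, because adding noise cannot improve the best estimator. Lemma~\ref{lem:convex} with $V=tx$ and $V'=sx$ shows that $t\rho(t^2)$ is a subgradient of $t\mapsto\psi(t^2)$ at every $t\geq0$. Integrating,
\begin{equation}\label{immse}
\psi(r)=\frac12\int_0^r\rho(u)\,du .
\end{equation}
So $\psi$ is convex, non-decreasing and $(\Sigma_X/2)$-Lipschitz.

The next lemma compares a scalar seen along an uncertain direction $U$ with the same scalar seen along the mean of $U$. We write $\psi_\nu$ for the function $\psi$ of a prior $\nu$.

\begin{lemma}[Cavity bounds]\label{lem:cavity}
Let $U$ be a square-integrable vector and $\cF$ a $\sigma$-field. Let $\sigma\in[-1,1]$ have law $\nu$ and be independent of $(U,\cF)$. Put $U^-=\E[U|\cF]$ and $U^+=\E[U\,|\,\cF,\sigma,\sigma U+W]$. Then
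\[
0\ \le\ D(\sigma U|\cF)-\E\,\psi_\nu(|U^-|^2)\ \le\ \|U\|\,\|U^+-U^-\| .
\]
\end{lemma}

\begin{proof}
Given $\cF$, the vector $U^-$ is fixed, and only the component of $\sigma U^-+W$ along it carries signal. Hence $D(\sigma U^-|\cF)=\E\,\psi_\nu(|U^-|^2)$.

Apply Lemma~\ref{lem:convex} to $V=\sigma U^-$ and $V'=\sigma U$. Here $\sigma\widehat V$ is measurable with respect to $(\cF,\sigma,W)$, and $\E[U|\cF,\sigma,W]=U^-$. The linear term therefore vanishes, which gives the first inequality.

Now apply it to $V=\sigma U$ and $V'=\sigma U^-$. Here $\sigma\widehat V$ is measurable with respect to $(\cF,\sigma,\sigma U+W)$, so
\[
D(\sigma U|\cF)-D(\sigma U^-|\cF)\le\E\big[\sigma\widehat V\cdot(U-U^-)\big]=\E\big[\sigma\widehat V\cdot(U^+-U^-)\big].
\]
Conclude by Cauchy--Schwarz, since $\|\sigma\widehat V\|\le\|U\|$.
\end{proof}

\section{The replica-symmetric formula}

\begin{theorem}[{\cite[Theorem 1]{LMLKZ}}]\label{thm}
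For every $p\ge2$, every $\Delta>0$ and every $P_X$ with a finite second moment,
\[
\lim_{N\to\infty}F_N=\sup_{m\ge0}\phi_{\RS}(m)=:F_{\RS}.
\]
\end{theorem}

The mutual information between $X$ and $Y$ equals $\frac12\beta_N^2\binom Np\Sigma_X^p-NF_N$. Its limit per coordinate is thus $\Sigma_X^p/(2p\Delta)-F_{\RS}$.

We first reduce the theorem to bounded priors. Replace each $x_i$ by $x_i\mathbf 1_{\{|x_i|\le K\}}$, and mark the corresponding quantities with a superscript $(K)$. Let $\Sigma_K$ be the second moment of the new prior. Then $\|x_I-x_I^{(K)}\|^2=\Sigma_X^p-\Sigma_K^p$ for $|I|=p$, so \eqref{lip} gives
\[
|F_N-F_N^{(K)}|\le\frac1{p\Delta}\sqrt{\Sigma_X^p(\Sigma_X^p-\Sigma_K^p)},
\qquad
|\psi(r)-\psi^{(K)}(r)|\le r\sqrt{\Sigma_X(\Sigma_X-\Sigma_K)} .
\]
By \eqref{immse}, both $\phi_{\RS}$ and $\phi_{\RS}^{(K)}$ vanish at $0$ and are negative for $m>2\Sigma_X$. Their suprema can therefore be taken over $[0,2\Sigma_X]$. As $K\to\infty$, it follows that $F_{\RS}^{(K)}\to F_{\RS}$, while $F_N^{(K)}\to F_N$ uniformly in $N$. Finally, replacing $(x_i,\Delta,m)$ by $(x_i/K,\Delta/K^{2p},m/K^2)$ changes neither $F_N$ nor $\phi_{\RS}(m)$.

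From now on, \emph{$P_X$ is supported in $[-1,1]$}. Theorem~\ref{thm} will follow from Lemmas~\ref{lem:lower} and~\ref{lem:upper}.

\subsection{Adding known coordinates}

Let $\nu$ be a law on $[-1,1]$. Take independent variables $(x_i)_{i\in\mathbb Z}$, of law $P_X$ for $i\ge1$ and of law $\nu$ for $i\le0$. Define $Y_I=\beta_Nx_I+W_I$ as in \eqref{model} for all $p$-subsets $I$ of $\mathbb Z$. Coordinates with $i\ge1$ are \emph{hidden}, and those with $i\le0$ are \emph{known} to the observer.

The system with $n$ hidden and $k$ known coordinates has index set $\Lambda_{n,k}=\{1-k,\dots,n\}$. Let $\cK_k$ be the $\sigma$-field generated by $x_{1-k},\dots,x_0$. Let $\cF_{n,k}$ be generated by $\cK_k$ and the $Y_I$ with $I\subset\Lambda_{n,k}$. Put
\[
G_N(n,k)=D\big((\beta_Nx_I)_{I\subset\Lambda_{n,k},\,|I|=p}\,\big|\,\cK_k\big),
\qquad
U_{n,k}=(\beta_Nx_J)_{J\subset\Lambda_{n,k},\,|J|=p-1},
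\qquad
r_{n,k}=\big|\E[U_{n,k}|\cF_{n,k}]\big|^2 .
\]
Here $N$ only fixes the signal strength $\beta_N$, and we display it only in $G_N$. Note that $G_N(N,0)=NF_N$. For $n+k\le2N$ we have
\[
|U_{n,k}|^2\le\beta_N^2\binom{2N}{p-1}\le B:=2^{p-1}/\Delta .
\]

A new coordinate $x_i$ comes with the new observations $x_iU_{n,k}+W$. The chain rule \eqref{chain} thus gives
\begin{align}
G_N(n+1,k)-G_N(n,k)&=D(x_{n+1}U_{n,k}\,|\,\cF_{n,k}),\label{inc-hidden}\\
G_N(n,k+1)-G_N(n,k)&=D(x_{-k}U_{n,k}\,|\,\cF_{n,k},x_{-k}).\label{inc-known}
\end{align}
By \eqref{lip}, the right side of \eqref{inc-known} lies in $[0,B]$ when $n+k\le 2N$. Hence a few known coordinates barely change the free energy:
\begin{equation}\label{cost}
NF_N\le G_N(N,k)\le NF_N+Bk\qquad(0\le k\le N).
\end{equation}

For fixed $n$, the $\sigma$-fields $\cF_{n,k}$ increase with $k$. Martingale increments are orthogonal and $|x_J|\le1$, so for every finite set $J$,
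\begin{equation}\label{mart}
\sum_{k\ge0}\eta_{n,k}(J)^2\le1,
\qquad\text{where}\quad
\eta_{n,k}(J)=\big\|\E[x_J|\cF_{n,k+1}]-\E[x_J|\cF_{n,k}]\big\| .
\end{equation}

\begin{lemma}\label{lem:inc}
There are numbers $\varepsilon_{n,k}\ge0$, defined for $n+k\le2N$, such that
\begin{align}
G_N(n+1,k)-G_N(n,k)&\ge\E\,\psi(r_{n,k})&&\text{for every }\nu,\label{A}\\
G_N(n,k+1)-G_N(n,k)&\le\tfrac a2\,\E\,r_{n,k}+\varepsilon_{n,k}&&\text{if }\nu=\delta_{\sqrt a},\label{B}\\
G_N(n+1,k)-G_N(n,k)&\le\E\,\psi(r_{n,k})+\varepsilon_{n,k}&&\text{if }\nu=P_X.\label{C}
\end{align}
For each $n$, the average of $\varepsilon_{n,k}$ over any $L$ distinct values of $k$ is at most $B/\sqrt L$.
\end{lemma}

\begin{proof}
Inequality \eqref{A} is \eqref{inc-hidden} combined with the first bound of Lemma~\ref{lem:cavity}.

In both \eqref{B} and \eqref{C}, the left side equals $D(x_{-k}U_{n,k}|\cF_{n,k})$. In \eqref{B} this is because $x_{-k}$ is constant. In \eqref{C} it is because $x_{n+1}$ and $x_{-k}$ have the same law and are each independent of $(U_{n,k},\cF_{n,k})$. Apply the second bound of Lemma~\ref{lem:cavity} with $\sigma=x_{-k}$, for which $U^+=\E[U_{n,k}|\cF_{n,k+1}]$. Since $\psi_\nu(r)=ar/2$ when $\nu=\delta_{\sqrt a}$, we obtain \eqref{B} and \eqref{C} with
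\[
\varepsilon_{n,k}^2=B\,\beta_N^2\sum_{J\subset\Lambda_{n,k},\,|J|=p-1}\eta_{n,k}(J)^2 .
\]
All these sets $J$ lie in $\Lambda_{n,2N-n}$, so \eqref{mart} gives $\sum_k\varepsilon_{n,k}^2\le B\beta_N^2\binom{2N}{p-1}\le B^2$. The last claim follows by Cauchy--Schwarz.
\end{proof}

\subsection{The lower bound: a replacement scheme}\label{sec:lower}

\begin{lemma}\label{lem:lower}
$\displaystyle\liminf_{N\to\infty}F_N\ge F_{\RS}$.
\end{lemma}

\begin{proof}
Fix $m\ge0$. Let $r_0=m^{p-1}/\Delta$, $a=\rho(r_0)\in[0,1]$ and $c=\psi(r_0)-ar_0/2$. By \eqref{immse}, $\psi(r)\ge c+ar/2$ for all $r\ge0$. Take $\nu=\delta_{\sqrt a}$ and subtract \eqref{B} from \eqref{A}. This bounds the effect of turning one constant coordinate into a hidden one:
\[
G_N(n+1,k)-G_N(n,k+1)\ \ge\ c-\varepsilon_{n,k}.
\]
Let $0\le\ell<L\le N$. Summing over $n=0,\dots,N-1$ with $k=N+\ell-n-1$ gives
\[
G_N(N,\ell)\ \ge\ G_N(0,N+\ell)+Nc-\sum_{n=0}^{N-1}\varepsilon_{n,N+\ell-n-1}.
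\]
With no hidden coordinate the signal is deterministic, so $G_N(0,N+\ell)=\frac12\beta_N^2\binom{N+\ell}{p}a^p\ge\frac12\beta_N^2\binom Npa^p$. Average over $\ell$, and use \eqref{cost} and Lemma~\ref{lem:inc}:
\[
F_N+\frac{BL}{N}\ \ge\ \frac{\beta_N^2}{2N}\binom Np a^p+c-\frac{B}{\sqrt L}.
\]
Letting $N\to\infty$ and then $L\to\infty$, we find
\[
\liminf_{N\to\infty}F_N\ \ge\ \psi(r_0)+\frac1{2\Delta}\Big(\frac{a^p}{p}-a\,m^{p-1}\Big)\ \ge\ \psi(r_0)-\frac{p-1}{2p\Delta}\,m^p=\phi_{\RS}(m).
\]
The second inequality is Young's inequality for the non-negative numbers $a$ and $m$.
\end{proof}

\subsection{The upper bound: adding one coordinate at a time}\label{sec:upper}

We now take $\nu=P_X$. Let $n\ge L\ge p$ and $0\le k<L$, and use the signal strength $\beta_{n+1}$. Write $\langle\cdot\rangle=\E[\,\cdot\,|\cF_{n,k}]$. For $1\le j\le p$, let $Q_j\in[0,1]$ be the average of $\langle x_J\rangle^2$ over the $j$-subsets $J$ of $\{1,\dots,n\}$. It depends on $n$ and $k$.

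\begin{lemma}\label{lem:factor}
For $1\le j\le p$, we have $\displaystyle\ \frac1L\sum_{k=0}^{L-1}\E\,|Q_j-Q_1^j|\le\frac{2p}{\sqrt L}+\frac{p^2}{n}$.
\end{lemma}

\begin{proof}
Let $j<p$ and $J_0=\{1,\dots,j\}$, and put $M=\E[x_{J_0}|\cF_{n,k},x_n]$. Then $\langle x_nx_{J_0}\rangle-\langle x_n\rangle\langle x_{J_0}\rangle=\big\langle x_n(M-\langle M\rangle)\big\rangle$. Since $|x_n|\le1$ and $\cF_{n-1,k}\subset\cF_{n,k}$,
\[
\big\|\langle x_nx_{J_0}\rangle-\langle x_n\rangle\langle x_{J_0}\rangle\big\|
\le\|M-\langle M\rangle\|
\le\big\|M-\E[x_{J_0}|\cF_{n-1,k}]\big\|
=\eta_{n-1,k}(J_0).
\]
For the equality, exchange the labels $n$ and $-k$. This preserves the law of the model, leaves $x_{J_0}$ and $\cF_{n-1,k}$ unchanged, and turns $(\cF_{n,k},x_n)$ into $\cF_{n-1,k+1}$.

By symmetry, the same bound holds with $(n,J_0)$ replaced by any pair $(i,J)$ in $\{1,\dots,n\}$ with $|J|=j$ and $i\notin J$. Now $Q_{j+1}$ is the average of $\langle x_ix_J\rangle^2$ over these pairs. The product $Q_1Q_j$ is the average of $\langle x_i\rangle^2\langle x_J\rangle^2$ over all pairs, of which a fraction $j/n$ have $i\in J$. Therefore
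\[
\E\,|Q_{j+1}-Q_1Q_j|\le2\eta_{n-1,k}(J_0)+j/n .
\]
By \eqref{mart}, the average of the right side over $k$ is at most $2/\sqrt L+p/n$. The lemma follows by induction, because $|Q_{j+1}-Q_1^{j+1}|\le|Q_{j+1}-Q_1Q_j|+|Q_j-Q_1^j|$.
\end{proof}

\begin{lemma}\label{lem:upper}
$\displaystyle\limsup_{N\to\infty}F_N\le F_{\RS}$.
\end{lemma}

\begin{proof}
Below, $C$ denotes constants that depend only on $p$ and $\Delta$. Passing from size $n$ to size $n+1$ adds a hidden coordinate and lowers the signal strength from $\beta_n$ to $\beta_{n+1}$. We treat the two effects in turn.

At most $L(2n)^{p-2}$ entries of $U_{n,k}$ involve a known coordinate. Hence $r_{n,k}\le Q_{p-1}/\Delta+CL/n$, and \eqref{C} with $N=n+1$ gives
\begin{equation}\label{up1}
G_{n+1}(n+1,k)-G_{n+1}(n,k)\le\E\,\psi(Q_{p-1}/\Delta)+\varepsilon_{n,k}+CL/n .
\end{equation}
Next apply Lemma~\ref{lem:convex} to $V=(\beta_{n+1}x_I)_{I\subset\Lambda_{n,k}}$, $V'=(\beta_n/\beta_{n+1})V$ and $\cG=\cK_k$. Here $\widehat V=\langle V\rangle$, so $\E[\widehat V\cdot V]=\E|\langle V\rangle|^2\ge\beta_{n+1}^2\binom np\E\,Q_p$. Also $\beta_n/\beta_{n+1}-1=\frac{p-1}{2n}+O(n^{-2})$. Thus
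\begin{equation}\label{up2}
G_n(n,k)-G_{n+1}(n,k)\ge\frac{p-1}{2p\Delta}\,\E\,Q_p-C/n .
\end{equation}
Since $\psi$ is $\frac12$-Lipschitz and $\phi_{\RS}(Q_1)\le F_{\RS}$,
\[
\psi(Q_{p-1}/\Delta)-\frac{p-1}{2p\Delta}\,Q_p\ \le\ F_{\RS}+\frac{|Q_{p-1}-Q_1^{p-1}|+|Q_p-Q_1^p|}{2\Delta}.
\]
Let $\Gamma_n=\frac1L\sum_{k<L}G_n(n,k)$. Subtract \eqref{up2} from \eqref{up1} and average over $k$. Lemmas~\ref{lem:inc} and~\ref{lem:factor} give
\[
\Gamma_{n+1}-\Gamma_n\le F_{\RS}+\frac{C}{\sqrt L}+\frac{CL}{n}\qquad(n\ge L).
\]
Summing over $n$ yields $\limsup_N\Gamma_N/N\le F_{\RS}+C/\sqrt L$. By \eqref{cost}, $F_N\le\Gamma_N/N$. Letting $L\to\infty$ proves the lemma, and with it Theorem~\ref{thm}.
\end{proof}

\section{Two examples}

For the Gaussian prior $\cN(\mu,1)$, one has $\psi(r)=\frac12\big[(1+\mu^2)r-\log(1+r)\big]$ and $\rho(r)=\mu^2+r/(1+r)$. The map $m\mapsto a=\rho(m^{p-1}/\Delta)$ used in Lemma~\ref{lem:lower} is the state evolution of approximate message passing for this prior \cite{LMLKZ}. At a fixed point $a=m$, and Young's inequality in that proof is an equality.

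The Rademacher prior with even $p$ shows why we average over the number of known coordinates. For $k=0$ the posterior is invariant under $X\to-X$, so $r_{n,0}=0$. If the errors $\varepsilon_{n,0}$ in \eqref{C} were uniformly small, summing over $n$ would give $F_N\to0$. But $F_{\RS}\ge\phi_{\RS}(1)\ge\frac1{2p\Delta}-\log2$, which is positive for small $\Delta$. The error term can therefore be large for a given $k$, and \eqref{mart} ensures that this happens for few values of $k$.

\end{document}
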